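\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\BW}{\operatorname{BW}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
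\newcommand{\sop}{\mathrm{sop}}
\newcommand{\gt}{\mathbin{\widehat\otimes}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathcal W}

\title{A short proof of the classification of\\
weakly pointed fusion $\Pi$-supercategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kawasumi classified the weakly pointed fusion $\Pi$-supercategories with split unit over a field of characteristic other than $2$, relative to a Brauer--Wall reference category.
We give a shorter proof.
Two bijections between morphism spaces characterize these categories and make their classes into a group.
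Subtracting the reference category in this group reduces the classification to the pointed case.
We also construct reference categories over $\C$ and $\R$ without obstruction theory, by identifying a spinor module with the unit, and we exclude them over $\F_5$ by showing that they would provide a square root of $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ is a field in which $2$ is invertible.
Categories are $k$-linear and essentially small, and morphism spaces, algebras, and modules are finite-dimensional.
Our conventions on cochains are in Appendix~\ref{app:cochains}.

Over algebraically closed fields, graded extensions of fusion categories are classified in \cite{ENO}, and their enriched version in \cite{JMPP}.
Pointed fusion supercategories lead to a pair of group cochains $(\nu,\omega)$ \cite{GWW,Usher}.
Kawasumi \cite{K} considers, over a general field, the larger class of \emph{weakly pointed} categories, whose simple objects may have any central division superalgebra as their endomorphisms.
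The main theorem of \cite{K} classifies them by quadruples $(G,\rho,\nu,\omega)$, once a \emph{reference category} is given.
The complex case is also explained in \cite{KT}.

The proof in \cite{K} identifies each component of a category with a component of the reference category.
It compares the two tensor products by the Morita theory of graded bimodules, and then follows the inserted parity objects through the pentagon, a reconstruction functor, and the gauge transformations.
Reference categories are obtained there from an obstruction theory in the Morita groupoid, and a second time from endomorphisms of an extension of an infinite Clifford algebra.

We subtract the reference category instead of comparing with it.
Duality gives two bijections between morphism spaces, \eqref{eq:A1} and \eqref{eq:A2}, and these characterize weakly pointed categories.
They pass at once to products and opposites, and they say that the opposite is an inverse for the product.
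The categories with given $(G,\rho)$ therefore form a coset of the group of pointed ones.
All cochains are then extracted in the pointed case, where the morphism spaces involved are lines.
No bimodules and no comparison data are needed, and rigidity is checked once for all constructions.
For the existence of reference categories, we start from Clifford modules, whose tensor product is associative from the outset, and make their grading periodic.

\paragraph{Sources of the ideas.}
The stacking group, and the use of the Hom functor to find its inverses, are from \cite[Section~4.2]{K}, where they come after the classification.
What is new here is to build this group first, from \eqref{eq:A1} and \eqref{eq:A2} alone, and to deduce the classification from it.
Section~\ref{subsec:pointed} is the familiar computation with $6j$-symbols; see \cite[Example~3.10]{Usher} and \cite[Section~4]{KT}.
Proposition~\ref{prop:pullback} is analogous to the description of zesting by a fiber product in \cite{DGPRZ}.
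The closest precedent for Section~\ref{subsec:existence} is \cite[Sections~7 and~8]{SS}, where cyclically graded monoidal supercategories are built from Clifford modules and lifts of permutations.
The product of Clifford modules goes back to \cite{ABS}, and our quotient is a form of de-equivariantization \cite{Bruguieres,Mueger}.
Removing a scalar by a rescaling and a choice of parity is a device also used in \cite[Appendix~B]{K}.
The square root in Lemma~\ref{lem:sqrt2} is the one in the Tambara--Yamagami associator \cite{TY}.

No result of \cite{K} is used in the proofs.
We rely on the structure theory of central simple superalgebras (Proposition~\ref{prop:wall}), on the cohomology of cyclic groups, and on the fact that a monoidal supercategory is equivalent to a strict one \cite[Section~1.2]{BE}.
We reprove all three theorems of the introduction of \cite{K}.
We do not reprove its cochain formulas for stacking or its obstruction class over a general field, and we do not need them.

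\subsection{Summary of definitions and results}

We use the language of \cite[Definitions~1.1 and~1.4]{BE}.
Thus $|f|\in\Z/2\Z$ is the parity of a homogeneous morphism, and
\begin{equation}
\label{eq:signs}
 (f'\otimes u')(f\otimes u)=(-1)^{|u'||f|}f'f\otimes u'u,
 \qquad
 \theta_YF(f)=(-1)^{|\theta||f|}F'(f)\theta_X
\end{equation}
for a supernatural transformation $\theta:F\Rightarrow F'$ and $f:X\to Y$.
The first rule also defines composition in a product $\cE\boxtimes\cF$.
Associators $\alpha$, unitors $l,r$, tensorators, duality maps, and the structure maps of direct sums are even.
We write $\simeq_\otimes$ for monoidal superequivalence.
The next three definitions are those of \cite{K}.

\begin{definition}
\label{def:weakly-pointed}
Let $\cA$ be a monoidal supercategory with an odd isomorphism $\zeta:\pi\to\one$.
It is \emph{weakly pointed with split unit} if its even morphisms form a rigid semisimple abelian category, $\End(\one)=k$, and $X\otimes X^*$ is a nonzero sum of copies of $\one$ and $\pi$ for each simple $X$.
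Let $G_\cA$ be the set of simple objects up to isomorphisms of either parity.
We shall see in Section~\ref{subsec:azumaya} that it is a group, and that
\[
 \rho_\cA:G_\cA\longrightarrow\BW(k),\qquad [X]\longmapsto[\End(X)],
\]
is a homomorphism to the Brauer--Wall group.
The sums of simple objects of class $g$ form the \emph{component} $\cA_g$.

The class $\W_k$ consists of those $\cA$ with $G_\cA$ finite.
For a finite group $G$, the class $\W_k(G)$ consists of those $\cA$ equipped with an isomorphism $G\cong G_\cA$, and $\simeq_G$ denotes monoidal superequivalence respecting these labels.
A \emph{reference category} is a weakly pointed $\cC$ with split unit for which $\rho_\cC$ is bijective.
We label its components by $\BW(k)$.
\end{definition}

\begin{definition}
\label{def:twist}
A \emph{twist} $t=(G,\rho,\nu,\omega)$ consists of a finite group $G$, a homomorphism $\rho:G\to\BW(k)$, and cochains $\nu\in C^2(G,\Z/2\Z)$ and $\omega\in C^3(G,k^\times)$ with
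\begin{equation}
\label{eq:twist}
 \delta\nu=0,\qquad \delta\omega=(-1)^{\nu\smile\nu}.
\end{equation}
For two such pairs on $G$, write $(\nu,\omega)\sim(\nu',\omega')$ if
\begin{equation}
\label{eq:gauge}
 \nu'=\nu+\delta\lambda,\qquad
 \omega'=\omega\,(\delta\beta)^{-1}(-1)^{\nu'\smile\lambda+\lambda\smile\nu}
\end{equation}
for some $\lambda\in C^1(G,\Z/2\Z)$ and $\beta\in C^2(G,k^\times)$.
Twists $(G,\rho,\nu,\omega)$ and $(H,\rho',\nu',\omega')$ are \emph{gauge equivalent} if some isomorphism $\phi:G\to H$ satisfies $\rho=\phi^*\rho'$ and $(\nu,\omega)\sim(\phi^*\nu',\phi^*\omega')$.
\end{definition}

\begin{definition}
\label{def:pullback}
Let $\cC$ be a reference category and $t=(G,\rho,\nu,\omega)$ a twist.
Let $\zeta_a:P_a\to\one$ be $\id_\one$ for $a=0$ and $\zeta$ for $a=1$.
The \emph{pullback} is the supercategory $\cP_\cC(t)=\bigoplus_{g\in G}\cC_{\rho(g)}$ with the following structure, extended over direct sums.
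For $X,Y,Z$ in the summands $g,h,\ell$, put
\[
 X\otimes_tY=(X\otimes Y)\otimes P_{\nu(g,h)},\qquad
 f\otimes_tu=(f\otimes u)\otimes\id,
\]
placed in the summand $gh$.
Let $e_{X,Y}=r(\id\otimes\zeta_{\nu(g,h)}):X\otimes_tY\to X\otimes Y$; it is supernatural of parity $\nu(g,h)$.
The objects $\one$ and $\pi$ are placed in the summand $1$, the unitors are $le$ and $re$, and the associator $\alpha^t$ is determined by
\begin{equation}
\label{eq:pullback}
 (\id\otimes e_{Y,Z})\,e_{X,Y\otimes_tZ}\,\alpha^t
 =\omega(g,h,\ell)\,\alpha\,(e_{X,Y}\otimes\id)\,e_{X\otimes_tY,Z}.
\end{equation}
\end{definition}

\begin{remark}
With constraints suppressed, the two composites of maps $e$ in \eqref{eq:pullback} are
\[
 \id\otimes\zeta_{\nu(h,\ell)}\otimes\zeta_{\nu(g,h\ell)}
 \qquad\text{and}\qquad
 \id\otimes\zeta_{\nu(g,h)}\otimes\id_Z\otimes\zeta_{\nu(gh,\ell)}.
\]
So $\alpha^t$ is $\omega$ times the map which moves $P_{\nu(g,h)}$ past $Z$ by means of $\zeta$, and then matches the two pairs of parity objects by means of $\zeta\otimes\zeta$.
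This is the associator of \cite[Section~3.3]{K}.
\end{remark}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.6]{K}}; Section~\ref{subsec:classification}]
\label{thm:classification}
Let $\cC$ be a reference category over $k$.
For every twist $t$ with group $G$, we have $\cP_\cC(t)\in\W_k(G)$.

(1) Each $\cA\in\W_k$ satisfies $\cA\simeq_\otimes\cP_\cC(t)$ for some twist $t$.

(2) We have $\cP_\cC(s)\simeq_\otimes\cP_\cC(t)$ exactly when $s$ and $t$ are gauge equivalent.

\noindent
The same holds for $\W_k(G)$ and $\simeq_G$, with $\phi=\id_G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{K}}; Section~\ref{subsec:count}]
\label{thm:fields}
The number of reference categories up to $\simeq_\otimes$ is four for $k=\C$, two for $k=\R$, and zero for $k=\F_5$.
\end{theorem}

The set $\cT_k(G)=\W_k(G)/{\simeq_G}$ is an abelian group under stacking (Proposition~\ref{prop:group}).
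We write $\SH_k(G)$ for the kernel of $d:[\cA]\mapsto\rho_\cA$.

\begin{theorem}[{\cite[Theorem~1.10]{K}}; Section~\ref{sec:splitting}]
\label{thm:splitting}
If $k$ has a reference category, the sequence
\begin{equation}
\label{eq:sequence}
 0\longrightarrow\SH_k(G)\longrightarrow\cT_k(G)\xrightarrow{\ d\ }\Hom(G,\BW(k))\longrightarrow0
\end{equation}
is exact.

(1) Over $\C$, it can split only if every homomorphism $G\to\Z/2\Z$ lifts to $\Z/4\Z$.
The groups $\SH_\C(\Z/2\Z)$ and $\cT_\C(\Z/2\Z)$ are cyclic of orders $4$ and $8$.

(2) Over $\R$, it splits for every $G$.
\end{theorem}

\section{Central simple superalgebras and completions}

This section recalls two standard tools.
For the first, see \cite{Wall}, \cite[Chapters~IV and~V]{Lam}, and \cite[Section~1.4]{Hazrat}.
A nonzero superalgebra is \emph{central simple} if its supercenter is $k$ and it has no graded ideals other than $0$ and itself.
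It is a \emph{division superalgebra} if its nonzero homogeneous elements are units.
We write $\gt$ for the graded tensor product and $A^\sop$ for the graded opposite.

\begin{proposition}
\label{prop:wall}
(1) A nonzero superalgebra $A$ is central simple if and only if the map
\[
 A\gt A^\sop\longrightarrow\End_k(A),\qquad a\gt b\longmapsto\bigl(f\mapsto(-1)^{|b||f|}afb\bigr),
\]
is bijective.

(2) A central simple $A$ is a matrix superalgebra $M_{p|q}(D)$ over a central division superalgebra $D$, whose isomorphism class $[A]$ is determined by $A$.
Every graded right $D$-module is a sum of copies of $D$ and its parity shift.

(3) Central simplicity is preserved by $\gt$ and by taking opposites.
The classes $[A]$ form an abelian group $\BW(k)$ with $[A]+[B]=[A\gt B]$.

(4) The Clifford superalgebra $\Cl_m$, on odd anticommuting generators $\xi_1,\dots,\xi_m$ with $\xi_j^2=1$, is central simple.
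The class $[\Cl_1]$ generates $\BW(\C)\cong\Z/2\Z$ and $\BW(\R)\cong\Z/8\Z$.
\end{proposition}

\begin{definition}
A supercategory is \emph{complete} if it has finite direct sums, its even idempotents split, and each object $X$ admits an odd isomorphism $\Pi X\to X$ from some object $\Pi X$.
A full subcategory $\cE$ \emph{generates} $\cE'$ if, for each $Z\in\cE'$, we can write $\id_Z$ as a finite sum $\sum_ai_ap_a$ with $p_a:Z\to X_a$, $i_a:X_a\to Z$, and $X_a\in\cE$.
The \emph{completion} $\overline\cE$ is obtained from $\cE$ by formally adjoining parity shifts, then direct sums, then images of even idempotents.
It is complete and generated by $\cE$.
\end{definition}

\begin{lemma}
\label{lem:completion}
Suppose that $\cE$ generates $\cE'$ and that $\cD$ is complete.

(1) Every superfunctor $\cE\to\cD$ extends to $\cE'$.
For superfunctors $F,F':\cE'\to\cD$, every supernatural transformation between their restrictions to $\cE$ extends uniquely.
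The same holds in several variables.

(2) Equations between supernatural transformations, and their invertibility, can be checked on $\cE$.
Monoidal structures and monoidal superfunctors extend to completions.

(3) A fully faithful superfunctor $\cE\to\cD$ whose image generates $\cD$ extends to a superequivalence $\overline\cE\to\cD$.
\end{lemma}
\begin{proof}
In $\id_Z=\sum_ai_ap_a$ we may take $i_a$ and $p_a$ homogeneous of the same parity $d_a$.
Then $Z$ is described by the even idempotent matrix $(p_ai_b)$ on $\bigoplus_a\Pi^{d_a}X_a$, and $f:Z\to Z'$ by the matrix $(p'_afi_b)$.
To extend a superfunctor, apply it to the entries and split the idempotents in $\cD$.
For a transformation, \eqref{eq:signs} forces
\[
 \theta_Z=\sum_a(-1)^{|\theta|d_a}F'(i_a)\,\theta_{X_a}F(p_a),
\]
and this is supernatural because the entries $p'_afi_b$ lie in $\cE$.
Several variables reduce to one, since a product of generating subcategories generates the product.
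This proves (1), and (2) follows from it.
In (3), the maps $\overline\cE(X,Y)\to\cD(FX,FY)$ are bijective by (2).
Every object of $\cD$ is the image of an idempotent matrix as above, and this matrix lifts to $\cE$.
\end{proof}

\section{Supercategories}

Section~\ref{subsec:azumaya} characterizes weakly pointed categories by their morphism spaces, and Section~\ref{subsec:stacking} deduces that they form a group.
Section~\ref{subsec:pointed} describes the subgroup of pointed categories.
The classification follows in Section~\ref{subsec:classification} by translating this subgroup.

\subsection{Azumaya categories}
\label{subsec:azumaya}

The following definition asks neither for direct sums nor for duals, which makes examples easy to construct.

\begin{definition}
\label{def:azumaya}
Let $G$ be a monoid.
Let $\cE$ be a monoidal supercategory whose objects carry \emph{labels} in $G$.
We require that every label occurs, that $\one$ has label $1$, that labels multiply under $\otimes$, and that $\cE(X,Y)\ne0$ exactly when $X$ and $Y$ have the same label.
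We call $\cE$ an \emph{Azumaya $G$-category} if the tensor product of morphisms
\begin{equation}
\label{eq:A1}
 \cE(X,X')\otimes_k\cE(Y,Y')\longrightarrow\cE(X\otimes Y,X'\otimes Y')
\end{equation}
is bijective whenever $X,X'$ share a label and $Y,Y'$ share a label, and the map
\begin{equation}
\label{eq:A2}
\begin{aligned}
 \cE(X,X')\otimes_k\cE(Y',Y)&\longrightarrow\Hom_k\bigl(\cE(Y,X),\cE(Y',X')\bigr),\\
 a\otimes_kb&\longmapsto\bigl(f\mapsto(-1)^{|b||f|}afb\bigr),
\end{aligned}
\end{equation}
is bijective whenever all four objects share a label.
\end{definition}

Both maps are supernatural in the four objects.
By Lemma~\ref{lem:completion}(2), their bijectivity can therefore be checked on generators.
Comparing dimensions in \eqref{eq:A1} shows that $\End(\one)=k$.

\begin{lemma}
\label{lem:azumaya}
Let $\cE$ be an Azumaya $G$-category.
Write $\overline\cE=\bigoplus_g\overline\cE_g$, where $\overline\cE_g$ is generated by the objects of label $g$.

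(1) Any nonzero object of $\overline\cE_g$ generates $\overline\cE_g$.
These objects, for all $g$, form an Azumaya $G$-category $\cE^+$.

(2) A fully faithful monoidal superfunctor into $\cE$ whose image meets every label induces a monoidal superequivalence of completions.

(3) Each $\overline\cE_g$ is superequivalent to the graded modules over a central division superalgebra.
Its class $\rho_\cE(g)$ equals $[\End(X)]$ for every nonzero $X\in\overline\cE_g$, and $\rho_\cE:G\to\BW(k)$ is a homomorphism.
\end{lemma}
\begin{proof}
The maps \eqref{eq:A1} and \eqref{eq:A2} remain bijective on the $\overline\cE_g$.
Apply \eqref{eq:A2} with $Y=X\ne0$ and $X'=Y'=Z$.
Some element $\sum_ja_j\otimes_kb_j$ sends $\id_X$ to $\id_Z$, so $\id_Z=\sum_ja_jb_j$ and $X$ generates.
Products of nonzero objects are nonzero by \eqref{eq:A1}.
This gives (1), and (2) follows by Lemma~\ref{lem:completion}.

By \eqref{eq:A2} and Proposition~\ref{prop:wall}, we have $\End(X)\cong M_{p|q}(D)$.
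A diagonal matrix unit cuts out a summand of $X$ with endomorphism superalgebra $D$.
This summand generates $\overline\cE_g$, just as the regular module generates the graded right $D$-modules, so Lemma~\ref{lem:completion}(3) identifies the two categories.
All nonzero graded $D$-modules have endomorphism superalgebras of class $[D]$.
Finally, $\rho_\cE$ is a homomorphism by \eqref{eq:A1}.
\end{proof}

\begin{proposition}
\label{prop:characterization}
(1) If $\cA$ is weakly pointed with split unit, then $G_\cA$ is a group.
The nonzero objects of the components form an Azumaya $G_\cA$-category $\cA^+$ with completion $\cA$.

(2) If $G$ is a group and $\cE$ is an Azumaya $G$-category, then $\overline\cE$ is weakly pointed with split unit, and the labels identify $G_{\overline\cE}$ with $G$.
\end{proposition}
\begin{proof}
We suppress associators and unitors.

(1) The functor $\Pi=\pi\otimes-$ is an autoequivalence of the even category.
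An odd map $X\to Y$ gives an even map $\Pi X\to Y$, so Schur's lemma holds for maps of either parity.
Hence $\cA=\bigoplus_g\cA_g$, and $\cA_g$ is generated by any of its simple objects.

Let $X,Y$ be simple and put $N=Y\otimes Y^*$.
Duality gives bijections
\[
 \End(Y)\cong\cA(\one,N),\quad f\mapsto(f\otimes\id)\,\coev,
 \qquad \End(X\otimes Y)\cong\cA(X,X\otimes N).
\]
They turn \eqref{eq:A1}, for $X'=X$ and $Y'=Y$, into the tensor product map
\[
 \End(X)\otimes_k\cA(\one,N)\longrightarrow\cA(X,X\otimes N).
\]
This is bijective with $\one$ in place of $N$, and $N$ lies in the component generated by $\one$.
So \eqref{eq:A1} is bijective.

Apply this to the simple objects $Y$ and $Y^*$.
Since $\cA(\one,-)$ is fully faithful on the component of $\one$, we obtain bijections
\[
 \End(Y)\otimes_k\End(Y^*)\cong\End(N)\cong\End_k\bigl(\cA(\one,N)\bigr)\cong\End_k\bigl(\End(Y)\bigr).
\]
Define a bijection $b\mapsto b^*$ from $\End(Y)$ to $\End(Y^*)$ by $(\id\otimes b^*)\,\coev=(b\otimes\id)\,\coev$.
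Then
\[
 (a\otimes b^*)(f\otimes\id)\,\coev=(-1)^{|b||f|}(afb\otimes\id)\,\coev,
\]
so the composite above is \eqref{eq:A2} on the generator $Y$.

In particular, $\End(X\otimes Y)\cong\End(X)\gt\End(Y)$ is central simple.
The projections onto components are even central idempotents, so $X\otimes Y$ lies in exactly one component.
This makes $G_\cA$ a monoid, and it is a group because $[X][X^*]=1$.
Finally, $\cA$ is complete and generated by $\cA^+$.

(2) Put $\pi=\Pi\one$.
By Lemma~\ref{lem:azumaya}, $\overline\cE$ is semisimple with one class of simple objects for each label, and the objects of label $1$ are the sums of copies of $\one$ and $\pi$.
It remains to give each simple $X$ of label $g$ duals of label $g^{-1}$.

Take a simple $Y$ of label $g^{-1}$.
Replacing $Y$ by $\Pi Y$ if necessary, we find an even split epimorphism $\ev:Y\otimes X\to\one$.
Then $\id_X\otimes\ev\ne0$.
Since $\one$ generates the component of $X\otimes Y$, some homogeneous $c:\one\to X\otimes Y$ has
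\[
 f=(\id_X\otimes\ev)(c\otimes\id_X)\ne0.
\]
As $X$ is simple, $f$ is invertible.
The even map $\coev=(f^{-1}\otimes\id_Y)c$ satisfies the first zigzag identity.
That identity shows that the other zigzag $z=(\ev\otimes\id_Y)(\id_Y\otimes\coev)$ satisfies $\ev\,((z-\id_Y)\otimes\id_X)=0$.
So $z-\id_Y$ is not invertible, and hence is zero.
Thus $Y$ is a left dual of $X$, and the mirror argument gives a right dual.
\end{proof}

\subsection{Stacking}
\label{subsec:stacking}

Let $G$ be a finite group.
By Proposition~\ref{prop:characterization}, an Azumaya $G$-category $\cE$ defines a class $[\cE]=[\overline\cE]$ in $\cT_k(G)$, and all classes arise in this way.
We now add these classes as in a Brauer group.

\begin{definition}
Let $\cE$ and $\cF$ be Azumaya $G$-categories.
Their \emph{stack} $\cE\cdot\cF$ is the full subcategory of $\cE\boxtimes\cF$ on the pairs $X\boxtimes Y$ with a common label.
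Its monoidal structure is taken factorwise, with
\[
 (f\boxtimes u)\otimes(f'\boxtimes u')=(-1)^{|u||f'|}(f\otimes f')\boxtimes(u\otimes u').
\]
The \emph{opposite} $\cE^\sop$ has $\cE^\sop(X,Y)=\cE(Y,X)$, composition $u\circ^\sop f=(-1)^{|f||u|}fu$, the same labels and tensor product, and inverted constraints.
The category $\cI$ has one object for each label, endomorphism algebras $k$, and identity constraints.

If $\psi:G\to H$ is a homomorphism to any group and $\cD$ is an Azumaya $H$-category, then $\psi^*\cD$ has as objects of label $g$ the pairs $(g,X)$ with $X$ of label $\psi(g)$.
Its morphisms within a label and its monoidal structure are those of $\cD$.
\end{definition}

All four are Azumaya $G$-categories.
For $\cE\cdot\cF$, the maps \eqref{eq:A1} and \eqref{eq:A2} are tensor products of those of $\cE$ and $\cF$, up to the Koszul reordering of factors.
For $\cE^\sop$ and $\psi^*\cD$ they are those of $\cE$ and $\cD$, up to the same reordering.
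For $\cA,\mathcal B\in\W_k(G)$, the completion of $\cA^+\cdot\mathcal B^+$ is the stack considered in \cite{K}.

\begin{proposition}
\label{prop:group}
The rule $[\cE]+[\cF]=[\cE\cdot\cF]$ makes $\cT_k(G)$ an abelian group, with $0=[\cI]$ and $-[\cE]=[\cE^\sop]$.
The map $d:[\cE]\mapsto\rho_\cE$ is a homomorphism.
So is $\psi^*:\cT_k(H)\to\cT_k(G)$ for a homomorphism $\psi:G\to H$ of finite groups.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:azumaya}(2), a fully faithful monoidal superfunctor preserving labels gives an equality of classes.
Conversely, if $[\cE]=[\cE']$, there are such functors $\cE\to(\cE')^+\leftarrow\cE'$.
Such functors are preserved by stacking with $\cF$ and by $\psi^*$, so both operations are well defined on classes.
Associativity and the unit law are clear, and commutativity follows from the flip $f\boxtimes u\mapsto(-1)^{|f||u|}u\boxtimes f$.

The objects of $\cI^+$ are the nonzero super vector spaces with a label.
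Consider the Hom superfunctor, which keeps labels:
\[
 \cE\cdot\cE^\sop\longrightarrow\cI^+,\qquad X\boxtimes Y\longmapsto\cE(Y,X).
\]
It acts on morphisms by \eqref{eq:A2}, so it is fully faithful.
It is monoidal, with tensorator \eqref{eq:A1} and unit map $k=\End(\one)$; the axioms are the supernaturality of $\alpha,l,r$.
Hence $[\cE]+[\cE^\sop]=0$.

Finally, $\End(X\boxtimes Y)=\End(X)\gt\End(Y)$ and $\psi^*(\cE\cdot\cF)=\psi^*\cE\cdot\psi^*\cF$.
\end{proof}

\subsection{The pointed case}
\label{subsec:pointed}

We determine the kernel $\SH_k(G)$ of $d$.
Let $\cL\in\W_k(G)$ have $\rho_\cL=0$, so that every simple object has endomorphism algebra $k$.
By \eqref{eq:A1}, products of simple objects are simple.
The morphisms between two simple objects with the same label form a line.

\begin{definition}
Following \cite{KT}, a \emph{coordinate system} on $\cL$ consists of simple objects $x_g\in\cL_g$ and homogeneous isomorphisms $\mu_{g,h}:x_g\otimes x_h\to x_{gh}$.
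We require $x_1=\one$, $\mu_{1,g}=l$, and $\mu_{g,1}=r$.
For $g,h,\ell\in G$, put
\[
 \mu^L=\mu_{gh,\ell}(\mu_{g,h}\otimes\id),\qquad
 \mu^R=\mu_{g,h\ell}(\id\otimes\mu_{h,\ell}).
\]
The \emph{pair} $(\nu,\omega)$ of the coordinate system is defined by
\begin{equation}
\label{eq:coordinates}
 \nu(g,h)=|\mu_{g,h}|,\qquad \mu^L=\omega(g,h,\ell)\,\mu^R\alpha.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:pointed}
The relation $\sim$ is an equivalence relation on the solutions of \eqref{eq:twist}.
Taking the pair of a coordinate system is a bijection from $\SH_k(G)$ to the set of equivalence classes.
\end{proposition}
\begin{proof}
\emph{The pairs that occur are the solutions of \eqref{eq:twist}.}
In \eqref{eq:coordinates}, the map $\alpha$ is even exactly when $\delta\nu=0$.
Each bracketing of $x_g\otimes x_h\otimes x_\ell\otimes x_m$ is identified with $x_{gh\ell m}$ by three maps $\mu$.
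Their order is forced except at $(x_g\otimes x_h)\otimes(x_\ell\otimes x_m)$, where the two orders differ by $(-1)^{\nu(g,h)\nu(\ell,m)}$.
At that vertex of the pentagon, apply $\mu_{g,h}$ first for the incoming arrow and $\mu_{\ell,m}$ first for the outgoing one.
By \eqref{eq:coordinates} and the supernaturality of $\alpha$, each arrow then becomes a value of $\omega^{-1}$.
So the pentagon commutes exactly when
\[
 \omega(g,h,\ell)\,\omega(g,h\ell,m)\,\omega(h,\ell,m)
 =(-1)^{\nu(g,h)\nu(\ell,m)}\,\omega(gh,\ell,m)\,\omega(g,h,\ell m).
\]
The triangle commutes exactly when $\omega(g,1,h)=1$.
The displayed equation with $g=h=1$, and with $\ell=m=1$, then completes the normalization of $\omega$.

Conversely, let $(\nu,\omega)$ solve \eqref{eq:twist}.
Let $\cL$ be the supercategory of $G$-graded super vector spaces, generated by even lines $x_g$.
Put $x_g\otimes x_h=\Pi^{\nu(g,h)}x_{gh}$, and let $\mu_{g,h}$ be the identity of the underlying line.
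Extend $\otimes$ to $\cL$ by Lemma~\ref{lem:completion}.
On the generators, let the unitors be identities and define $\alpha$ by \eqref{eq:coordinates}.
These are supernatural, since the generators have only scalar morphisms, so they extend to $\cL$.
The pentagon, the triangle, and the bijectivity of \eqref{eq:A1} and \eqref{eq:A2} hold on generators.
Thus $\cL\in\W_k(G)$ by Proposition~\ref{prop:characterization}(2), and its pair is $(\nu,\omega)$.

\emph{Changes of coordinates give exactly \eqref{eq:gauge}.}
Given a second coordinate system $(x',\mu')$ on $\cL$, choose homogeneous isomorphisms $u_g:x'_g\to x_g$ with $u_1=\id$.
Define $\lambda$ and $\beta$ by
\[
 \lambda(g)=|u_g|,\qquad u_{gh}\,\mu'_{g,h}=\beta(g,h)\,\mu_{g,h}(u_g\otimes u_h).
\]
These cochains are normalized.
All normalized $(\lambda,\beta)$ arise, as we see by taking $x'_g=\Pi^{\lambda(g)}x_g$ and solving for $\mu'$.
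Comparing parities gives $\nu'=\nu+\delta\lambda$.
By \eqref{eq:signs},
\begin{align*}
 u_{gh\ell}\,{\mu'}^L&=(-1)^{\nu'(g,h)\lambda(\ell)}\beta(gh,\ell)\beta(g,h)\,
   \mu^L\bigl((u_g\otimes u_h)\otimes u_\ell\bigr),\\
 u_{gh\ell}\,{\mu'}^R&=(-1)^{\lambda(g)\nu(h,\ell)}\beta(g,h\ell)\beta(h,\ell)\,
   \mu^R\bigl(u_g\otimes(u_h\otimes u_\ell)\bigr).
\end{align*}
Substituting these in \eqref{eq:coordinates} gives the formula for $\omega'$ in \eqref{eq:gauge}.

\emph{Two categories are equivalent exactly when they have a pair in common.}
Let $(x,\mu)$ and $(x',\mu')$ be coordinate systems on $\cL$ and $\cL'$ with $\nu=\nu'$.
By Lemma~\ref{lem:completion}, $x_g\mapsto x'_g$ extends to a superequivalence $F$, and the even maps $J_{x_g,x_h}=F(\mu_{g,h})^{-1}\mu'_{g,h}$ extend to a supernatural isomorphism $J$.
The unit axioms hold, and supernaturality gives
\[
 F(\mu^L)\,J\,(J\otimes\id)={\mu'}^L,\qquad F(\mu^R)\,J\,(\id\otimes J)={\mu'}^R.
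\]
So $(F,J)$ is monoidal exactly when $\omega=\omega'$.
Conversely, let $(F,J)$ be a monoidal superequivalence preserving labels.
We may assume that its unit map is the identity.
It is then of the above form, with $x'_g=Fx_g$ and $\mu'=F(\mu)J$.

Together, the three steps show that the classes in $\SH_k(G)$ partition the solutions of \eqref{eq:twist}, and that two solutions lie in the same part exactly when they are related by $\sim$.
\end{proof}

We write $\cL_{\nu,\omega}$ for a category with a coordinate system whose pair is $(\nu,\omega)$.

\subsection{Classification}
\label{subsec:classification}

It remains to locate the pullbacks in the group $\cT_k(G)$.

\begin{proposition}
\label{prop:pullback}
Let $\cC$ be a reference category and $t=(G,\rho,\nu,\omega)$ a twist.
Then $\cP_\cC(t)\in\W_k(G)$, and
\begin{equation}
\label{eq:main}
 [\cP_\cC(t)]=[\rho^*\cC^+]-[\cL_{\nu,\omega}].
\end{equation}
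\end{proposition}
\begin{proof}
On nonzero objects $X$ of the summand $g$, put $\Phi X=X\boxtimes x_g$ and $\Phi f=f\boxtimes\id$.
This is a fully faithful superfunctor into $\rho^*\cC^+\cdot(\cL_{\nu,\omega}^+)^\sop$.
In the opposite category, $\mu_{g,h}$ goes from $x_{gh}$ to $x_g\otimes x_h$, so we have even isomorphisms
\[
 K_{X,Y}=e_{X,Y}\boxtimes\mu_{g,h}:\Phi(X\otimes_tY)\longrightarrow\Phi X\otimes\Phi Y.
\]
They are supernatural, because a morphism acquires the same sign in passing $e$ as in passing $\mu$.
When two maps $K$ are composed, the sign from $\boxtimes$ cancels the sign from the opposite composition.
Hence
\[
 (K\otimes\id)K=\bigl((e\otimes\id)e\bigr)\boxtimes\mu^L,\qquad
 (\id\otimes K)K=\bigl((\id\otimes e)e\bigr)\boxtimes\mu^R.
\]
The associator of the target is $\alpha\boxtimes\alpha^{-1}$.
By \eqref{eq:coordinates} and \eqref{eq:pullback},
\[
 (\alpha\boxtimes\alpha^{-1})(K\otimes\id)K
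 =\omega\,\bigl(\alpha(e\otimes\id)e\bigr)\boxtimes\mu^R
 =(\id\otimes K)K\,\Phi(\alpha^t).
\]
Similarly, $K$ matches the unitors, because $\mu_{1,g}=l$ and $\mu_{g,1}=r$.
So $\cP_\cC(t)$ inherits the pentagon and the triangle from the target, and $\Phi$ is monoidal with tensorator $K^{-1}$.
Since $\cP_\cC(t)$ is the completion of the domain of $\Phi$, Lemma~\ref{lem:azumaya}(2) identifies it with the completion of the target.
Now apply Propositions~\ref{prop:characterization}(2) and~\ref{prop:group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
We have $d[\rho^*\cC^+]=\rho$, so the fiber of $d$ over $\rho$ is the coset $[\rho^*\cC^+]+\SH_k(G)$.
By \eqref{eq:main} and Proposition~\ref{prop:pointed}, the map $(\nu,\omega)\mapsto[\cP_\cC(G,\rho,\nu,\omega)]$ is a bijection from pairs modulo $\sim$ onto this fiber.
This proves the statement for $\W_k(G)$, and (1) follows with $G=G_\cA$.

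For (2), let $s$ and $t$ have groups $G$ and $H$.
A monoidal superequivalence $\cP_\cC(s)\to\cP_\cC(t)$ induces an isomorphism $\phi:G\to H$ on classes of simple objects.
Relabeling $\cP_\cC(t)$ along any such $\phi$ gives $\cP_\cC(\phi^*t)$.
So $\cP_\cC(s)\simeq_\otimes\cP_\cC(t)$ exactly when $\cP_\cC(s)\simeq_G\cP_\cC(\phi^*t)$ for some $\phi$.
By the labeled statement, this is gauge equivalence.
\end{proof}

\section{Reference categories over \texorpdfstring{$\C$, $\R$, and $\F_5$}{C, R, and F5}}

We first construct one reference category over $\C$ and over $\R$.
We then show that none exists over $\F_5$, and count the classes.

\subsection{Construction from Clifford modules}
\label{subsec:existence}

Let $(k,n)$ be $(\C,2)$ or $(\R,8)$.
We use only that $n$ is even, that $[\Cl_1]$ generates $\BW(k)\cong\Z/n\Z$, and that every element of $k^\times$ is an $n$th power up to sign.

\begin{definition}
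Let $\cE$ have objects $x^m$ for $m\ge0$, with $\End(x^m)=\Cl_m$ and no other nonzero morphisms.
The identifications $\Cl_m\gt\Cl_{m'}=\Cl_{m+m'}$ make it strict monoidal, and it is an Azumaya $\Z_{\ge0}$-category by Proposition~\ref{prop:wall}.
Put $\cM=\cE^+$; its objects of label $m$ are the nonzero graded $\Cl_m$-modules.
We take $\cM$ to be strict, and write tensor products of objects by juxtaposition.
\end{definition}

\begin{lemma}
\label{lem:spinor}
There are an object $S\in\cM$ of label $n$ with $\End(S)=k$ and an even supernatural isomorphism $c_X:XS\to SX$ such that
\begin{equation}
\label{eq:half-braiding}
 c_{XY}=(c_X\otimes\id_Y)(\id_X\otimes c_Y),\qquad c_S=\id_{SS}.
\end{equation}
\end{lemma}
\begin{proof}
Since $[\Cl_n]=0$, some even idempotent $p\in\Cl_n$ has an image $S$ with $\End(S)=k$.
In $\Cl_{n+1}$ put $v_j=\xi_j-\xi_{j+1}$.
Then $v_j^2=2$ and $v_j\xi_a=-\xi_{\sigma_j(a)}v_j$, where $\sigma_j$ transposes $j$ and $j+1$.
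As $n$ is even, $w=v_n\cdots v_1$ is an even unit with
\[
 w\xi_1=\xi_{n+1}w,\qquad w\xi_{j+1}=\xi_jw\quad(1\le j\le n).
\]
The second relation gives $w(\id_x\otimes p)=(p\otimes\id_x)w$, so $w$ restricts to an isomorphism $c_x:xS\to Sx$.
By the first, $c_x$ commutes with the action of $\End(x)$.
Define $c_{x^m}$ by the first equation of \eqref{eq:half-braiding}.
It commutes with each generator of $\End(x^m)$.
By Lemma~\ref{lem:completion}, $c$ extends to $\cM$ and still satisfies that equation.

Since $\End(SS)=k$, the map $c_S$ is a scalar $\tau\in k^\times$.
Two changes preserve the first equation of \eqref{eq:half-braiding}.
First, multiplying $c_X$ by $\kappa^m$ on objects of label $m$ replaces $\tau$ by $\kappa^n\tau$.
Second, for an odd isomorphism $z:S'\to S$, we may replace $(S,c)$ by $(S',c')$, where $c'_X=(z^{-1}\otimes\id)c_X(\id\otimes z)$.
Supernaturality gives $c_{S'}=\tau(\id\otimes z^{-1})(z\otimes\id)$, and so
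\[
 c'_{S'}=\tau\,(z^{-1}\otimes\id)(\id\otimes z^{-1})(z\otimes\id)(\id\otimes z)=-\tau.
\]
As $\tau$ is an $n$th power up to sign, we can reach $\tau=1$.
\end{proof}

\begin{proposition}
\label{prop:existence}
Reference categories exist over $\C$ and over $\R$.
\end{proposition}
\begin{proof}
We identify $S$ with the unit.
Let $\cQ$ have the objects of $\cM$, with labels reduced modulo $n$.
If $X$ and $X'$ have the same reduced label, put
\[
 \cQ(X,X')=\cM(XS^i,X'S^{i'}),
\]
for any $i,i'\ge0$ which make the two labels in $\cM$ equal.
The different choices are identified along the maps $f\mapsto f\otimes\id_S$, which are bijective by \eqref{eq:A1}.
All other morphism spaces are zero, and composition is that of $\cM$.

Iterating $c$ gives even supernatural isomorphisms $c^i_X:XS^i\to S^iX$ with
\begin{equation}
\label{eq:iterates}
 c^{i+j}_X=(\id\otimes c^j_X)(c^i_X\otimes\id),\qquad
 c^i_{XY}=(c^i_X\otimes\id)(\id\otimes c^i_Y),\qquad c^i_S=\id.
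\end{equation}
For $f:XS^i\to X'S^{i'}$ and $u:YS^j\to Y'S^{j'}$, define
\[
 f\odot u=(\id\otimes c^{i'}_{Y'}\otimes\id)^{-1}(f\otimes u)(\id\otimes c^i_Y\otimes\id)
 :XYS^{i+j}\longrightarrow X'Y'S^{i'+j'}.
\]
Replacing $u$ by $u\otimes\id_S$ clearly replaces $f\odot u$ by $(f\odot u)\otimes\id_S$.
To see the same for $f$, put $W=YS^j$ and $W'=Y'S^{j'}$.
Because $c^i_S=\id$, we have $c^i_Y\otimes\id=c^i_W$, and likewise for $W'$.
Supernaturality of $c$ gives
\[
 (f\otimes\id_S\otimes u)(\id\otimes c_W)=(\id\otimes c_{W'})(f\otimes u\otimes\id_S).
\]
With the first equation of \eqref{eq:iterates}, this yields $(f\otimes\id_S)\odot u=(f\odot u)\otimes\id_S$.
So $\odot$ is well defined on $\cQ$.

It preserves identities, and it satisfies the interchange law \eqref{eq:signs} because the inner maps $c$ cancel in a composite.
It is strictly unital because $c_\one=\id$.
For a third morphism $v$ with source $ZS^m$, both $(f\odot u)\odot v$ and $f\odot(u\odot v)$ are obtained from $f\otimes u\otimes v$ by moving copies of $S$.
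By \eqref{eq:iterates}, in both cases the source is rearranged by $c^i_Z$, followed by $c^i_Y$ and $c^j_Z$.
The last two are even and act on disjoint factors, so their order does not matter.
The same holds for the target, so $\odot$ is strictly associative.

Thus $\cQ$ is a strict monoidal supercategory.
After padding the objects with powers of $S$, its maps \eqref{eq:A1} and \eqref{eq:A2} are those of $\cM$, up to the isomorphisms $c$.
So $\cQ$ is an Azumaya $\Z/n\Z$-category.
The homomorphism $\rho_\cQ$ sends the generator to $[\End(x)]=[\Cl_1]$, and hence is bijective.
By Proposition~\ref{prop:characterization}(2), $\overline\cQ$ is a reference category.
\end{proof}

\subsection{Nonexistence and the number of classes}
\label{subsec:count}

The obstruction over $\F_5$ already appears on three tensor factors.

\begin{lemma}
\label{lem:sqrt2}
Suppose that $-1$ is a square in $k$, and let $\cC$ be a reference category over $k$.
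Let $X\in\cC$ be simple with $\End(X)=\Cl_1$, and write $\xi$ for the odd generator.

(1) We have $X\otimes X\cong\one\oplus\pi$.
For a suitable square root $i$ of $-1$, the map $T=i\,\xi\otimes\xi$ is $1$ on $\one$ and $-1$ on $\pi$.

(2) The element $2$ is a square in $k$.
\end{lemma}
\begin{proof}
(1) The superalgebra $\End(X\otimes X)=\Cl_2$ has dimension $4$ and a nonzero odd part, and $T$ is an even nonscalar involution in it.
So it is $M_{1|1}(k)$.
Since $\rho_\cC$ is injective, $X\otimes X$ lies in the component of $\one$, and hence is $\one\oplus\pi$.
The involution $T$ acts by opposite signs on the two summands.

(2) Let $\iota:\one\to X\otimes X$ and $p:X\otimes X\to\one$ be the inclusion and the projection, so that $p\iota=1$ and $\iota p=(1+T)/2$.
The maps
\[
 a=(p\otimes\id)(\id\otimes\iota),\qquad b=(\id\otimes p)(\iota\otimes\id)
\]
are even endomorphisms of $X$, hence scalars.
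They are equal, because
\[
 p\,(a\otimes\id)=(p\otimes p)(\id\otimes\iota\otimes\id)=p\,(\id\otimes b).
\]
In $\End(X^{\otimes3})=\Cl_3$, the elements $T\otimes\id=i\xi_1\xi_2$ and $\id\otimes T=i\xi_2\xi_3$ anticommute.
Since $T\iota=\iota$ and $pT=p$, it follows that $(p\otimes\id)(\id\otimes T)(\iota\otimes\id)=0$.
Therefore
\[
 a^2=ab=\tfrac12\,(p\otimes\id)(1+\id\otimes T)(\iota\otimes\id)=\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
In $\F_5$ the element $-1$ is a square and $2$ is not, so Lemma~\ref{lem:sqrt2} excludes a reference category.

Let $k=\C$ or $\R$, and put $G=\BW(k)$.
A monoidal superequivalence preserves endomorphism superalgebras, so between reference categories it preserves labels.
Their classes therefore form the fiber $d^{-1}(\id_G)$.
This fiber is nonempty by Proposition~\ref{prop:existence}, so it has $|\SH_k(G)|$ elements.
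By Proposition~\ref{prop:pointed} and Lemma~\ref{lem:cyclic}, this number is $4$ over $\C$ and $2$ over $\R$.
\end{proof}

\section{Stacking over \texorpdfstring{$\C$ and $\R$}{C and R}}
\label{sec:splitting}

The statements about splitting can be proved without a general formula for the product of twists.
We use two observations on coordinate systems.
First, $\psi^*$ acts on $\SH_k$ by pulling back $(\nu,\omega)$.
Second, coordinate systems $(x,\mu)$ and $(x',\mu')$ give the coordinate system $(x\boxtimes x',\mu\boxtimes\mu')$ on the stack.
In particular, $[\nu]:\SH_k(G)\to H^2(G,\Z/2\Z)$ is a homomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
The sequence \eqref{eq:sequence} is exact because $d[\rho^*\cC^+]=\rho$.
For $k=\C$ or $\R$, let $\eta\in\cT_k(\BW(k))$ be the class of a reference category.

(1) On $\Z/2\Z$, the value $\omega(1,1,1)$ is multiplicative under stacking.
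Indeed, the outer maps in $\mu^L$ and $\mu^R$ are unitors, so no signs arise.
By Lemma~\ref{lem:cyclic}(1), this value identifies $\SH_\C(\Z/2\Z)$ with the fourth roots of unity, and the generators are the classes with $\nu(1,1)=1$.

We claim that $2\eta$ is such a class.
Take $X$, $\xi$, and $T$ as in Lemma~\ref{lem:sqrt2}.
The even involution $U=i\,\xi\boxtimes\xi$ of $X\boxtimes X$ is $1$ on a simple summand $y$.
The sign rule for stacks gives $U\otimes U=-T\boxtimes T$, so $T\boxtimes T$ is $-1$ on $y\otimes y$.
Thus $y\otimes y$ is a summand of $(\one\boxtimes\pi)\oplus(\pi\boxtimes\one)$, and its isomorphisms to the unit are odd.
This proves the claim, so $\eta$ has order $8=|\cT_\C(\Z/2\Z)|$.

Suppose that \eqref{eq:sequence} splits for $G$, and let $\rho:G\to\Z/2\Z$ be a homomorphism.
Since $2\rho=0$, the element $2\rho^*\eta$ lies in $2\,\SH_\C(G)$, and so has $[\nu]=0$.
By the claim, this class $[\nu]$ is the pullback along $\rho$ of the class of the extension $\Z/4\Z\to\Z/2\Z$.
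Hence $\rho$ lifts.

(2) Let $\psi$ be multiplication by $2$ on $\Z/8\Z$.
Then $\varepsilon=\psi^*\eta-2\eta$ lies in $\SH_\R(\Z/8\Z)$, and for every $\rho:G\to\Z/8\Z$ we have
\[
 (2\rho)^*\eta=2\rho^*\eta+\rho^*\varepsilon.
\]
By Lemma~\ref{lem:cyclic}(2), $2\varepsilon=0$, and $\rho^*\varepsilon=0$ if $\rho$ takes only even values.
It follows that $(m\rho)^*\eta=m\rho^*\eta$ for $m=4$ and $m=8$, and also for $m=2$ when $2\rho=0$.
Pullback along the zero homomorphism is zero, so $\rho^*\eta$ is killed by the order of $\rho$.
Write $\Hom(G,\Z/8\Z)$ as a direct sum of cyclic groups with generators $\rho_j$.
Then $\rho_j\mapsto\rho_j^*\eta$ defines a section of $d$.
\end{proof}

\appendix
\section{Cochains}
\label{app:cochains}

Coefficient groups carry the trivial action.
The group $C^m(G,M)$ consists of the \emph{normalized} maps $G^m\to M$, those which are trivial whenever an argument is the identity.
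In additive notation,
\begin{align*}
 \delta f(g_0,\dots,g_m)={}&f(g_1,\dots,g_m)+\sum_{j=1}^m(-1)^jf(g_0,\dots,g_{j-1}g_j,\dots,g_m)\\
 &+(-1)^{m+1}f(g_0,\dots,g_{m-1}).
\end{align*}
For $\Z/2\Z$-valued cochains of degrees $p$ and $q$, we put
\[
 (f\smile f')(g_1,\dots,g_{p+q})=f(g_1,\dots,g_p)\,f'(g_{p+1},\dots,g_{p+q}).
\]

Represent $\Z/n\Z$ by $\{0,\dots,n-1\}$, and let $\gamma(a,b)=\lfloor(a+b)/n\rfloor$ be the carry.
We use two standard facts; see \cite[Chapter~III, \S1]{Brown}.
For even $n$, the group $H^2(\Z/n\Z,\Z/2\Z)$ has order two and is generated by $\gamma$.
The classes in $H^3(\Z/n\Z,k^\times)$ are represented, once each, by the cocycles $(a,b,c)\mapsto\kappa^{a\gamma(b,c)}$ with $\kappa^n=1$.

\begin{lemma}
\label{lem:cyclic}
(1) For $k=\C$ and $G=\Z/2\Z$, the solutions of \eqref{eq:twist} form four classes under $\sim$.
They correspond to the solutions of $\omega(1,1,1)^2=(-1)^{\nu(1,1)}$.

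(2) For $k=\R$ and $G=\Z/8\Z$, there are two classes.
They are represented by $\nu=0$ together with $\omega=1$ or $\omega(a,b,c)=(-1)^{a\gamma(b,c)}$.
\end{lemma}
\begin{proof}
(1) A cochain is determined by its value at $(1,\dots,1)$.
There \eqref{eq:twist} reduces to the stated equation, and \eqref{eq:gauge} reads $\nu'=\nu$ and $\omega'=\omega$.

(2) For any $\omega\in C^3(\Z/8\Z,\R^\times)$, the first four terms of $\delta\omega$ cancel in pairs in the product
\[
 \prod_{a,b}\delta\omega(1,a,1,b)=\Bigl(\prod_a\omega(1,a,1)\Bigr)^8>0.
\]
The same product for $(-1)^{\gamma\smile\gamma}$ is $-1$, since only $a=b=7$ contributes.
So no solution has $\nu=\gamma$.
By the proof of Proposition~\ref{prop:pointed}, every transform \eqref{eq:gauge} of a solution is a solution.
Hence $\nu$ is always a coboundary, and each class has a representative with $\nu=0$.
On such representatives, \eqref{eq:twist} and \eqref{eq:gauge} define $H^3(\Z/8\Z,\R^\times)$, and $\kappa=\pm1$.
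\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
M.~F. Atiyah, R.~Bott, and A.~Shapiro,
\emph{Clifford modules},
Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{Brown}
K.~S. Brown,
\emph{Cohomology of Groups},
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Bruguieres}
A.~Brugui\`eres,
\emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3},
Math. Ann. \textbf{316} (2000), 215--236.

\bibitem{BE}
J.~Brundan and A.~P. Ellis,
\emph{Monoidal supercategories},
Comm. Math. Phys. \textbf{351} (2017), 1045--1089; arXiv:1603.05928.

\bibitem{DGPRZ}
C.~Delaney, C.~Galindo, J.~Plavnik, E.~C. Rowell, and Q.~Zhang,
\emph{The condensed fiber product and zesting},
arXiv:2410.09025.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik,
\emph{Fusion categories and homotopy theory},
Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem{GWW}
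Z.-C. Gu, Z.~Wang, and X.-G. Wen,
\emph{A classification of 2D fermionic and bosonic topological orders},
arXiv:1010.1517.

\bibitem{Hazrat}
R.~Hazrat,
\emph{Graded Rings and Graded Grothendieck Groups},
London Math. Soc. Lecture Note Series 435, Cambridge University Press, 2016.

\bibitem{JMPP}
C.~Jones, S.~Morrison, D.~Penneys, and J.~Plavnik,
\emph{Extension theory for braided-enriched fusion categories},
Int. Math. Res. Not. (2022).

\bibitem{K}
K.~Kawasumi,
\emph{Weakly pointed fusion $\Pi$-supercategories over fields of characteristic not two},
arXiv:2611.34896.

\bibitem{KT}
K.~Kawasumi and Y.~Tachikawa,
\emph{Fermionic anomalies in 1+1 dimensions from a categorical point of view},
arXiv:2611.35862.

\bibitem{Lam}
T.~Y. Lam,
\emph{Introduction to Quadratic Forms over Fields},
Graduate Studies in Mathematics 67, American Mathematical Society, 2005.

\bibitem{Mueger}
M.~M\"uger,
\emph{Galois theory for braided tensor categories and the modular closure},
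Adv. Math. \textbf{150} (2000), 151--201.

\bibitem{SS}
S.~V Sam and A.~Snowden,
\emph{Supersymmetric monoidal categories},
arXiv:2011.12501.

\bibitem{TY}
D.~Tambara and S.~Yamagami,
\emph{Tensor categories with fusion rules of self-duality for finite abelian groups},
J. Algebra \textbf{209} (1998), 692--707.

\bibitem{Usher}
R.~Usher,
\emph{Fermionic $6j$-symbols in superfusion categories},
arXiv:1606.03466.

\bibitem{Wall}
C.~T.~C. Wall,
\emph{Graded Brauer groups},
J. Reine Angew. Math. \textbf{213} (1964), 187--199.

\end{thebibliography}

\end{document}
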